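\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ex}{ex}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Sharper Tur\'an bounds for ordered bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,A)$ be the largest number of $1$-entries in an $n\times n$ zero-one matrix avoiding the pattern $A$. Improving a theorem of Methuku and Tomon, Janzer, Janzer, Magnan and Methuku showed that $\ex(n,A)\le n^{2-1/t+o(1)}$ if every row of $A$ has at most $t$ ones. For $t\ge2$ we weaken the hypothesis and strengthen the conclusion: we prove that
\[\ex(n,A)\le n^{2-1/t}\,2^{O((\log n)^{1-c})}\]
with $c=c(A)>0$, even if $t$ of the rows of $A$ are arbitrary. Neither the exponent $2-1/t$ nor the number of arbitrary rows can be improved.

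If every row has at most two ones, we reduce the error factor to $2^{(\log n)^{1/2+o(1)}}$. This bound extends to rectangular matrices, where we show that the power $1/2$ is optimal. As an application, we lower the bound for every ordered bipartite $6$-cycle from $O(n^{3/2})$ to $n^{7/5+o(1)}$.
\end{abstract}

\section{Introduction}

Let $A$ and $M$ be zero-one matrices. We say that $M$ \emph{contains} $A$ if some submatrix of $M$ of the same size as $A$, with its rows and columns in their original order, has a $1$ wherever $A$ does. Otherwise $M$ is \emph{$A$-free}. The \emph{weight} $w(M)$ counts the $1$-entries of $M$. We write $\ex(m,n,A)$ for the largest weight of an $A$-free matrix with $m$ rows and $n$ columns, and $\ex(n,A)=\ex(n,n,A)$. Pach and Tardos \cite{PT} showed that $\ex(n,A)$ determines, up to a logarithmic factor, the Tur\'an number of the ordered bipartite graph with bi-adjacency matrix $A$. Hence all our upper bounds on $\ex(n,A)$ hold for ordered graphs as well.

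For unordered graphs, a theorem of F\"uredi \cite{F}, and of Alon, Krivelevich and Sudakov \cite{AKS}, bounds the Tur\'an number by $O(n^{2-1/t})$ whenever all degrees on one side are at most $t$. The search for an ordered analogue was started by Methuku and Tomon \cite{MT}. They considered \emph{column-$t$-partite} matrices, whose columns split into $t$ intervals so that each row has at most one $1$-entry in each interval, and proved for these that
\[\ex(n,A)\le n^{2-\frac1t+\frac1{2t^2}+o(1)}.\]
The best bounds so far are due to Janzer, Janzer, Magnan and Methuku \cite{JJMM}. For $t\ge2$ they obtained the sharp bound $O(n^{2-1/t})$ for column-$t$-partite matrices. They also confirmed a conjecture from \cite{MT} by proving
\begin{equation}\label{eq:known}
\ex(n,A)\le n^{2-\frac1t+o(1)}
\end{equation}
for every $A$ with at most $t$ ones in each row. In another direction, Gishboliner and Li \cite{GL} recently proved $\ex(n,A)\le n^{1+O(1/\log\log n)}$ for all acyclic $A$, extending a result of Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW}. Pettie and Tardos \cite{PeT} had shown that some acyclic patterns have extremal number $n2^{\Omega(\sqrt{\log n})}$.

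The error term in \eqref{eq:known} decays very slowly. To reach the exponent $2-1/t+\epsilon$ for a pattern with $r$ rows, the proof in \cite{JJMM} applies the $t$-uniform Ramsey theorem with about $\epsilon^{-r}$ colors. With the standard tower-type Ramsey bounds, the resulting $o(1)$ is a small negative power of the $(t-1)$-fold iterated logarithm of $n$. Our main result replaces this by a negative power of $\log n$ for every $t$, and applies to more patterns. Call a row of $A$ \emph{long} if it has more than $t$ ones.

\begin{theorem}\label{thm:main}
Let $t\ge2$, and let $A$ be a zero-one matrix with $r$ rows, at most $t$ of which are long. Then
\[\ex(n,A)\le n^{2-\frac1t}\,2^{O\left((\log n)^{1-\frac1{r+2}}\right)}.\]
\end{theorem}

By the norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS}, the $k\times s$ all-one matrix has extremal number $\Theta(n^{2-1/k})$ when $s>(k-1)!$. The case $k=t$ shows that the exponent in Theorem \ref{thm:main} is best possible. The case $k=t+1$ shows that one more long row cannot be allowed.

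For $t=2$, the argument of \cite{JJMM} already gives an error factor $2^{(\log n)^{1-c}}$, with $c$ tending to $0$ as the pattern grows. Here we obtain a power of $\log n$ that does not depend on the pattern.

\begin{theorem}\label{thm:two}
Let $A$ have at most two ones in each row. Then, as $m\to\infty$ and uniformly in $n$,
\[\ex(m,n,A)\le (n\sqrt m+m)\,2^{(\log m)^{1/2+o(1)}}.\]
In particular, $\ex(n,A)\le n^{3/2}\,2^{(\log n)^{1/2+o(1)}}$.
\end{theorem}

One would like to remove the error factor altogether. For square matrices we do not decide whether this is possible. For rectangular matrices, where dependent random choice gives the bound $O(nm^{1-1/t}+m)$ in the unordered problem, we show that it is impossible.

\begin{theorem}\label{thm:lower}
For every $t\ge2$ there are $c>0$ and a matrix $A_t$ with exactly $t$ ones in each row such that, for infinitely many $n$,
\[\ex(n^t,n,A_t)\ge n^t\,2^{c\sqrt{\log n}}.\]
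\end{theorem}

Since $nm^{1-1/t}+m=2n^t$ at $m=n^t$, the power $1/2$ of the logarithm in the rectangular bound of Theorem \ref{thm:two} is optimal.

Theorems \ref{thm:main}, \ref{thm:two} and \ref{thm:lower} are proved in Sections \ref{sec:main}, \ref{sec:two} and \ref{sec:lower}. In Section \ref{sec:cycles} we use the main lemma of Section \ref{sec:two} to prove $\ex(n,A)\le n^{7/5+o(1)}$ for the six matrices representing a $6$-cycle. Section \ref{sec:remarks} discusses what remains open.

\subsection{Preliminaries}

Logarithms are to base $2$, and implicit constants may depend on $A$ and $t$. In the upper bounds, $A$ has size $r\times s$. We assume $s\ge t$, appending zero columns to $A$ if necessary.

For a set or tuple $e$ of columns of $M$, let $N(e)$ be the set of rows having a $1$ in every column of $e$. For a set or tuple $R$ of rows, the set of columns $N(R)$ is defined in the same way. For sets of rows, $I<I'$ means that every row of $I$ precedes every row of $I'$.

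Suppose that the rows of $M$ are indexed by $[m]$, where $m\le 2^z$. For $0\le j\le z$, cut $[2^z]$ into $2^j$ equal intervals. Their nonempty intersections with $[m]$ are the \emph{blocks of level $j$}, and $B_j(\rho)$ denotes the one containing the row $\rho$. Thus
\[[m]=B_0(\rho)\supseteq B_1(\rho)\supseteq\dots\supseteq B_z(\rho)=\{\rho\}.\]

A set $I$ of rows \emph{covers} a set $X$ of columns if $I\cap N(e)\neq\emptyset$ for every $t$-element subset $e$ of $X$.

\begin{lemma}\label{lem:embed}
Let $X$ be a set of $s$ columns of $M$, and let $I_1<\dots<I_r$ be sets of rows, each covering $X$. Suppose that $|I_i|=1$ whenever the $i$-th row of $A$ is long. Then $M$ contains $A$.
\end{lemma}

\begin{proof}
Map the columns of $A$ to $X$ in order. If row $i$ is long, the single row of $I_i$ has a $1$ in every column of $X$. Otherwise, the images of the columns in which row $i$ has a $1$ lie in some $t$-element set $e\subseteq X$, and we use a row of $I_i\cap N(e)$.
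\end{proof}

\section{Matrices with few long rows}\label{sec:main}

\subsection{Overview of the proof}

From \cite{JJMM} we take the idea of embedding the rows of $A$ into the layers between nested blocks around a random row, within a dependent random choice argument. In that paper, different $t$-sets of columns may have their common rows in different layers, and Ramsey's theorem is used to make them agree.

We avoid this step by finding one system of layers that suits almost all $t$-sets. As in \cite{MT}, we count copies of $K_{t,t}$ inside blocks. We choose a level beyond which this count decays exponentially. For a random copy at this level, the common rows of its columns are then unlikely to be concentrated near any one row. On the other hand, each row of the copy is likely to have some of these common rows close by on both sides. Together, these two facts show that layers of geometrically growing depth all contain a common row. The $t$ rows of the copy itself take the long rows of $A$.

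\subsection{Proof of Theorem \ref{thm:main}}

Choose a positive integer $h_0$ such that $\theta=2^{-h_0}$ satisfies
\begin{equation}\label{eq:theta}
(1+t^2+4tr)\theta<\frac1{2s^t},
\end{equation}
and define $C>0$ by $C^{r+2}=(3t)^{r+1}h_0$. Let $n$ be large, and set
\[z=\lceil\log n\rceil,\qquad \delta=Cz^{-\frac1{r+2}},\qquad K=2^{\delta z},\qquad h_i=\lceil 2t/\delta\rceil^{i}h_0\quad(1\le i\le r+1).\]
As $\delta\le1$, we have $\lceil 2t/\delta\rceil\le 3t/\delta$. Therefore
\begin{equation}\label{eq:h}
\delta h_{i+1}\ge 2th_i\quad(0\le i\le r),\qquad h_{r+1}\le C^{r+2}\delta^{-r-1}=\delta z.
\end{equation}
Let $M$ be an $n\times n$ matrix with $w(M)\ge Kn^{2-1/t}$. It suffices to show that $M$ contains $A$.

A \emph{copy of level $j$} is a pair $(R,e)$, where $R$ is an ordered $t$-tuple of rows from one block of level $j$, and $e\in N(R)^t$. Repetitions are allowed in both tuples. The number of such copies is
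\[\Phi_j=\sum_{B}\ \sum_{e\in[n]^t}|N(e)\cap B|^t,\]
where $B$ runs over the blocks of level $j$.

\begin{lemma}\label{lem:level}
There is a level $j\le(1-\delta)z$ such that $\Phi_j\ge K^tn^t$, and $\Phi_{j+h}\le2^{-\delta h}\Phi_j$ for all $0\le h\le z-j$.
\end{lemma}

\begin{proof}
Choose $j\in\{0,\dots,z\}$ maximizing $2^{\delta j}\Phi_j$. The last assertion is then immediate. Two applications of convexity give
\[\Phi_z=\sum_e|N(e)|=\sum_\rho|N(\rho)|^t\ge n\left(\frac{w(M)}n\right)^t\ge K^tn^t\]
and
\[\Phi_0=\sum_e|N(e)|^t\ge n^t\left(\frac{\Phi_z}{n^t}\right)^t\ge K^{t(t-1)}\Phi_z.\]
Since $t\ge2$, we have $t(t-1)-1\ge t-1$, so
\[\Phi_j\ge2^{-\delta j}\Phi_0\ge\Phi_0/K\ge K^{t-1}\Phi_z\ge K^tn^t.\]
A block of level $j$ has at most $2^{z-j}$ rows, so we also have $\Phi_j\le2^{(z-j)(t-1)}\Phi_z$. Hence $2^{z-j}\ge K$, that is, $j\le(1-\delta)z$.
\end{proof}

Fix this $j$, and note that $j+h_{r+1}\le z$ by \eqref{eq:h}. For a row $\rho$ and $i\in[r]$, split $B_{j+h_i}(\rho)\setminus B_{j+h_{i+1}}(\rho)$ into the set $I_i^-(\rho)$ of rows before $\rho$ and the set $I_i^+(\rho)$ of rows after $\rho$. These sets lie in $B_{j+h_1}(\rho)$, and
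\begin{equation}\label{eq:order}
I_1^-(\rho)<\dots<I_r^-(\rho)<\{\rho\}<I_r^+(\rho)<\dots<I_1^+(\rho).
\end{equation}
Call a copy $(R,e)$ of level $j$, with $R=(\rho_1,\dots,\rho_t)$, \emph{good} if
\begin{enumerate}
\item[(i)] $|N(R)|\ge s^2$,
\item[(ii)] the rows $\rho_1,\dots,\rho_t$ lie in distinct blocks of level $j+h_1$, and
\item[(iii)] $N(e)$ meets both $I_i^-(\rho_k)$ and $I_i^+(\rho_k)$ for all $i\in[r]$ and $k\in[t]$.
\end{enumerate}

\begin{lemma}\label{lem:good}
A uniformly random copy of level $j$ fails to be good with probability less than $1/(2s^t)$.
\end{lemma}

\begin{proof}
At most $n^ts^{2t}$ copies violate (i). As $\Phi_j\ge K^tn^t$, condition (i) fails with probability at most $s^{2t}/K^t$, which is at most $\theta$ for large $n$.

Let $B$ be the block of level $j$ containing $R$, and put $S=N(e)\cap B$. Given $e$ and $B$, the rows $\rho_1,\dots,\rho_t$ are independent and uniform in $S$. Fix $k\in[t]$, write $\rho=\rho_k$, and define
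\[p_h=\frac{|S\cap B_{j+h}(\rho)|}{|S|},\qquad p_h^+=\frac{|\{a\in S\cap B_{j+h}(\rho):a\ge\rho\}|}{|S|}.\]
The expectation of $p_h^{t-1}$ is the probability that all of $R$ lies in one block of level $j+h$. So Lemma \ref{lem:level} gives
\begin{equation}\label{eq:upper}
\EE\big[p_h^{t-1}\big]=\frac{\Phi_{j+h}}{\Phi_j}\le2^{-\delta h}.
\end{equation}
Next, $p_h^+\le\eta$ means that $\rho$ is among the last $\lfloor\eta|S|\rfloor$ elements of $S$ in its block of level $j+h$. There are at most $2^h$ such blocks in $B$, so
\begin{equation}\label{eq:lower}
\PP(p_h^+\le\eta)\le2^h\eta.
\end{equation}

For $k'\ne k$, Jensen's inequality, \eqref{eq:upper} and \eqref{eq:h} give
\[\PP\big(\rho_{k'}\in B_{j+h_1}(\rho)\big)=\EE[p_{h_1}]\le2^{-\delta h_1/(t-1)}\le\theta.\]
Hence (ii) fails with probability at most $t^2\theta$.

Finally, let $i\in[r]$ and $\eta=2^{-2h_i}$. If $S$ misses $I_i^+(\rho)$, then $p_{h_i}^+\le p_{h_{i+1}}$, so either $p_{h_i}^+\le\eta$ or $p_{h_{i+1}}>\eta$. By \eqref{eq:lower}, the first event has probability at most $2^{-h_i}\le\theta$. By Markov's inequality, \eqref{eq:upper} and \eqref{eq:h}, the second has probability at most
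\[2^{-\delta h_{i+1}+2(t-1)h_i}\le2^{-2h_i}\le\theta.\]
The same bounds hold for $I_i^-(\rho)$ by symmetry. Thus (iii) fails with probability at most $4tr\theta$, and the lemma follows from \eqref{eq:theta}.
\end{proof}

Conditioned on $R$, the tuple $e$ is uniform in $N(R)^t$. By Lemma \ref{lem:good}, we can therefore fix $R$ such that $(R,e)$ is good for more than a $1-1/(2s^t)$ fraction of the tuples $e\in N(R)^t$. In particular, $R$ satisfies (i) and (ii).

Pick $x_1,\dots,x_s\in N(R)$ independently and uniformly. Two of them coincide with probability at most $\binom s2/s^2<1/2$. The probability that $(R,(x_{i_1},\dots,x_{i_t}))$ is not good for some $i_1<\dots<i_t$ is also less than $1/2$. Hence there is a set $X\subseteq N(R)$ of $s$ columns that is covered by every $I_i^\pm(\rho_k)$. It is also covered by every $\{\rho_k\}$.

Relabel so that $\rho_1<\dots<\rho_t$. By (ii), the $t$ sequences \eqref{eq:order} belonging to these rows follow one another. Assign $\{\rho_k\}$ to the $k$-th long row of $A$. To the rows of $A$ before the first long row (all rows, if none is long), assign sets $I_i^-(\rho_1)$ in their order of appearance. To the rows after the $k$-th long row and before the next one, if any, assign sets $I_i^+(\rho_k)$ in their order of appearance. There are enough sets, since $A$ has $r$ rows. By Lemma \ref{lem:embed}, $M$ contains $A$. \qed

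\section{Two ones in each row -- Proof of Theorem \ref{thm:two}}\label{sec:two}

In this section $t=2$. The next lemma lets us treat an $A$-free matrix almost as if every two columns had few common rows. Its proof follows the branching and Ramsey argument of \cite{JJMM}. To reduce the number of colors, we use all $z$ levels and group the levels themselves into a tree of intervals, a device familiar from work on interval chains \cite{AKNSS}.

\begin{lemma}\label{lem:exceptional}
Let $A$ have at most two ones in each row, let $0<\gamma<1$, and let $z$ be sufficiently large in terms of $A$ and $\gamma$. Put $T=2^{z^{1/2+\gamma}}$. If $M$ is $A$-free and has at most $2^z$ rows, then each pair $e$ of columns can be assigned a set $E(e)\subseteq N(e)$ such that
\begin{enumerate}
\item[(a)] $|E(e)|\le T$, and
\item[(b)] for every row $\rho$ and every $S\subseteq N(\rho)$ with $|S|\ge2T$, at least $|S|^2/(4T)$ pairs $e\subseteq S$ satisfy $\rho\in E(e)$.
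\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\in N(e)$, let $J(e,\rho)$ be the set of $i\in[z]$ such that $N(e)$ meets $B_{i-1}(\rho)\setminus B_i(\rho)$. Define
\[E(e)=\{\rho\in N(e):|J(e,\rho)|\le z^{1/2+\gamma}\}.\]
If $N(e)\neq\emptyset$, descend from level $0$ to level $z$, at each step choosing uniformly among the one or two sub-blocks that meet $N(e)$. This walk ends at $\rho\in N(e)$ with probability $2^{-|J(e,\rho)|}$, which is at least $1/T$ if $\rho\in E(e)$. This proves (a).

For (b), fix an integer $D$ with $D^\gamma\ge2r$. Let $\ell=\lceil\sqrt z\rceil$, and let $g$ be the least integer with $D^g\ge\ell$, so that $D^g\le D\ell$. Cut the interval $[D^g\ell]\supseteq[z]$ into $D$ equal parts, and repeat this in each part, for $g$ rounds in total. This gives a $D$-ary tree of intervals whose leaves have length $\ell$, and which has fewer than $D\ell$ internal nodes. If a set $J\subseteq[z]$ meets fewer than $2r$ children of every internal node, then
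\[|J|\le\ell(2r)^g\le\ell(D\ell)^\gamma\le z^{1/2+\gamma}\]
for large $z$. So whenever $\rho\in N(e)\setminus E(e)$, the set $J(e,\rho)$ meets at least $2r$ children of some node.

Now fix $\rho$. For a node $L$, split $\bigcup_{i\in L\cap[z]}(B_{i-1}(\rho)\setminus B_i(\rho))$ into the set $I_L^-$ of rows before $\rho$ and the set $I_L^+$ of rows after $\rho$. If $L<L'$, then $I_L^-<I_{L'}^-$ and $I_{L'}^+<I_L^+$. For each pair $e\subseteq N(\rho)$ with $\rho\notin E(e)$, the pigeonhole principle gives a sign $\sigma$ and $r$ children $L_1,\dots,L_r$ of one node such that $N(e)$ meets every $I^\sigma_{L_i}$. Color $e$ with $(\sigma,\{L_1,\dots,L_r\})$.

This uses at most $q=2D^{r+1}\ell$ colors. By Lemma \ref{lem:embed}, there is no monochromatic clique on $s$ columns. The standard multicolor Ramsey bound then shows that a set in which all pairs are colored has fewer than $q^{qs}=2^{O(\sqrt z\log z)}\le T$ elements. So the graph of pairs $e\subseteq S$ with $\rho\in E(e)$ has independence number at most $T$. By Tur\'an's theorem, it has at least $\frac{|S|}2\big(\frac{|S|}T-1\big)\ge\frac{|S|^2}{4T}$ edges.
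\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Lemma \ref{lem:exceptional}, with $z=\lceil\log m\rceil$, to an $A$-free $m\times n$ matrix $M$. Counting the pairs $(\rho,e)$ with $\rho\in E(e)$ in two ways, we get
\[\sum_{\rho:\,|N(\rho)|\ge2T}\frac{|N(\rho)|^2}{4T}\le T\binom n2.\]
By the Cauchy--Schwarz inequality, the rows in this sum contain at most $Tn\sqrt{2m}$ ones. The other rows contain at most $2Tm$ ones. Thus $w(M)\le2T(n\sqrt m+m)$, and $\gamma$ can be taken arbitrarily small.
\end{proof}

\section{Rectangular matrices -- Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Take a matrix with $2t-1$ columns whose rows are the indicator vectors of all $t$-element sets of columns, in any order. Let $A_t$ consist of three copies of this matrix, one below the other. For any two distinct $t$-sets $e$ and $e'$, the matrix $A_t$ has four rows with supports $e',e,e,e'$, in this order.

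The host matrix is built on the classical coloring of binary strings by the first coordinate in which they differ. Lexicographic orders also underlie the construction of Pettie and Tardos \cite{PeT}, which gains a factor of the same shape for acyclic patterns.

Fix a prime $\pi\equiv1\pmod t$. Given a positive integer $k$, let $Q$ be the least power of $\pi$ with $Q\ge2^{tk}$. In the field $\mathbb F_Q$, choose an element $\omega$ of multiplicative order $t$ and distinct elements $\zeta_0,\dots,\zeta_k$.

\begin{claim}
There are pairwise coprime polynomials $p_u\in\mathbb F_Q[X]$ of degree $k+1$, indexed by $u\in\{0,1\}^k$, such that $p_u(\zeta_0)=1$ and $p_u(\zeta_i)=\omega^{u_i}$ for $i\in[k]$.
\end{claim}

\begin{proof}
Let $g_u$ be the polynomial of degree at most $k$ with the prescribed values, and let $Z=\prod_{i=0}^k(X-\zeta_i)$. We choose the polynomials $p_u=g_u+c_uZ$ one at a time, with $c_u\ne0$. A root of an earlier polynomial, in the algebraic closure, is not a root of $Z$, because the prescribed values are nonzero. So each such root excludes at most one value of $c_u$. In total, at most $1+(k+1)(2^k-1)<4^k\le Q$ values are excluded.
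\end{proof}

The rows of $M$ are the polynomials $f\in\mathbb F_Q[X]$ of degree at most $t(k+1)$. The columns are the pairs $(u,a)$, where $u\in\{0,1\}^k$ is called the \emph{label} and $a$ is a residue class modulo $p_u$. The entry in row $f$ and column $(u,a)$ is $1$ if $f\equiv a\pmod{p_u}$. Thus each row has exactly one $1$-entry for each label.

Put $\ell_i(f)=f(\zeta_i)-f(\zeta_0)$. Fix any linear order on $\mathbb F_Q$, and order the rows lexicographically by $(\ell_1(f),\dots,\ell_k(f))$, breaking ties arbitrarily. The order of the columns is arbitrary.

\begin{claim}
$M$ is $A_t$-free.
\end{claim}

\begin{proof}
Let $e$ be a set of $t$ columns with distinct labels, and let $\tau(e)$ be the first coordinate in which these labels are not all equal. Let $P_e$ be the product of the $t$ corresponding polynomials $p_u$. These are pairwise coprime and $\deg P_e=t(k+1)$, so two distinct rows of $N(e)$ differ by a nonzero scalar multiple of $P_e$. If $b$ of the labels have a $1$ in coordinate $i$, then $\ell_i(P_e)=\omega^b-1$, which vanishes exactly when $b\in\{0,t\}$. Consequently,
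\begin{equation}\label{eq:split}
\text{any two distinct rows of $N(e)$ agree in $\ell_i$ for $i<\tau(e)$ and differ in $\ell_{\tau(e)}$.}
\end{equation}

Suppose that $M$ contains $A_t$. Any two columns of the copy share a row, so its $2t-1$ columns have distinct labels. Let $\tau$ be the first coordinate in which these labels are not all equal. Some $t$-set $e$ of these columns has $\tau(e)=\tau$. Also, some $t$ of the labels agree in coordinate $\tau$, which gives a $t$-set $e'$ with $\tau(e')>\tau$.

The copy contains rows $f_1<f_2<f_3<f_4$ with $f_1,f_4\in N(e')$ and $f_2,f_3\in N(e)$. By \eqref{eq:split}, $f_1$ and $f_4$ agree in $\ell_1,\dots,\ell_\tau$. As the order is lexicographic, so do $f_2$ and $f_3$. This contradicts \eqref{eq:split} for $e$.
\end{proof}

The matrix $M$ has $n=2^kQ^{k+1}$ columns and $Q^{t(k+1)+1}\ge n^t$ rows. Keeping any $n^t$ rows leaves an $A_t$-free matrix of weight $n^t2^k$. Since $Q<\pi2^{tk}$, we have $\log n=O(k^2)$, which proves Theorem \ref{thm:lower}. \qed

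\section{Ordered cycles}\label{sec:cycles}

A \emph{hexagon} is a $3\times3$ matrix with exactly two ones in each row and column. The six hexagons are the bi-adjacency matrices of the $6$-cycle. Each has extremal number $\Omega(n^{4/3})$, by Benson's graphs of girth eight \cite{B}, and this is conjectured to be the right order \cite{Gy,MT}. Gy\H ori, Kor\'andi, Methuku, Tomon, Tompkins and Vizer \cite{Gy} obtained matching upper bounds when certain hexagons are forbidden together. For a single hexagon, the best bound we are aware of is $O(n^{3/2})$, due to Methuku and Tomon \cite{MT}. We improve the exponent.

\begin{theorem}\label{thm:hexagon}
If $A$ is a hexagon, then $\ex(n,A)\le n^{7/5+o(1)}$.
\end{theorem}

The idea is that suitably oriented paths of length three between a given column and a given row must be arranged monotonically. They therefore meet few cells of a grid, just as a line does in the cell decompositions of incidence geometry. This forces many pairs of paths to run close together, while Lemma \ref{lem:exceptional} limits the number of such pairs.

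We need the regularization theorem of Erd\H os and Simonovits \cite{ES}. It states that for $0<\alpha<1$ there is a constant $C_\alpha$ with the following property. If $v$ is large, then every graph with $v$ vertices and at least $v^{1+\alpha}$ edges has a subgraph with $n\ge v^{\alpha(1-\alpha)/(1+\alpha)}$ vertices and at least $\frac25n^{1+\alpha}$ edges, whose maximum degree is at most $C_\alpha$ times its minimum degree.

\begin{proof}[Proof of Theorem \ref{thm:hexagon}]
The zeros of the first and last rows of $A$ are not both in the middle column, so one of them is in a corner. Reversing the order of the rows or of the columns does not change the extremal number. Hence we may assume that
\[A=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix}\qquad\text{or}\qquad A=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.\]
Let $P$ be the $2\times2$ permutation matrix in the lower right corner of $A$.

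Suppose that the theorem fails. By regularization, there are constants $0<\epsilon<1/10$ and $C$ such that the following holds for arbitrarily large $n$. There is an $A$-free matrix $M_0$ with at most $n$ rows, at most $n$ columns and weight $nd$, where
\begin{equation}\label{eq:d}
d\ge\tfrac25n^{2/5+\epsilon},
\end{equation}
and every row and column of $M_0$ has at most $Cd$ ones. From now on, implicit constants may depend on $C$. Put $z=\lceil\log n\rceil$ and $\lambda=\lceil n^{1+\epsilon}/d^2\rceil$. Theorem \ref{thm:two} gives $d\le n^{1/2+o(1)}$. Together with \eqref{eq:d}, this shows that for large $n$,
\begin{equation}\label{eq:lambda}
\lambda\le 2n^{1+\epsilon}/d^2\le d.
\end{equation}

\begin{claim}\label{cl:intervals}
One can partition the columns into intervals and turn some ones of $M_0$ into zeros so that the resulting matrix $M$ has the following properties. Its weight is at least $nd/(z+1)$, each row has at most $\lambda$ ones in each interval, and each row has ones in only $O(d/\lambda)$ intervals.
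\end{claim}

\begin{proof}
Define blocks of columns in the same way as blocks of rows. Label each $1$-entry $(a,y)$ with the least $j$ such that the column block of level $j$ containing $y$ holds at most $\lambda$ ones of row $a$. Keep only the entries with the most frequent label $j$, and use the blocks of level $j$ as the intervals. The first two properties are clear, and so is the third if $j=0$. If $j\ge1$, each interval in which row $a$ retains a $1$ lies in a block of level $j-1$ where this row originally had more than $\lambda$ ones. There are at most $2Cd/\lambda$ such intervals.
\end{proof}

From now on we work in $M$. Apply Lemma \ref{lem:exceptional} with $\gamma=1/4$, so that $T=n^{o(1)}$. A \emph{path} is a quadruple $(x,a,y,\rho)$, where $x<y$ are columns, $\rho<a$ are rows, $a\in E(\{x,y\})$ and $M(\rho,y)=1$.

\begin{claim}\label{cl:paths}
There are at least $n^{1-o(1)}d^3$ paths.
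\end{claim}

\begin{proof}
Let $d'=w(M)/n\ge d/(z+1)$. Call a $1$-entry \emph{low} if at least $d'/4$ ones precede it in its column. Each column has at most $\lceil d'/4\rceil\le d'/2$ ones that are not low, so there are at least $nd'/2$ low entries. Since $2T\le d'/4$, at least $nd'/4$ of them lie in rows having at least $2T$ low entries.

Apply Lemma \ref{lem:exceptional}(b) to the columns of the low entries in each such row. By the Cauchy--Schwarz inequality, we obtain at least $n(d')^2/(64T)$ triples $(x,a,y)$ such that $x<y$, $a\in E(\{x,y\})$ and $(a,y)$ is low. Each of them extends to at least $d'/4$ paths.
\end{proof}

For each column $x$, split $N(x)$ into $O(d/\lambda)$ \emph{groups}, each consisting of at most $\lambda$ consecutive elements of $N(x)$. For a column $x$, a row $\rho$, a group $G$ of $x$ and an interval $I$ from Claim \ref{cl:intervals}, define
\[S(x,\rho,G,I)=\{y\in I:\ (x,a,y,\rho)\text{ is a path for some }a\in G\}\subseteq N(\rho).\]

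\begin{claim}\label{cl:cells}
For fixed $x$ and $\rho$, only $O(d/\lambda)$ of the sets $S(x,\rho,G,I)$ are nonempty.
\end{claim}

\begin{proof}
We contract cells as Marcus and Tardos do in \cite{MaT}. Form a matrix whose rows are the groups of $x$ and whose columns are the intervals, with a $1$ at $(G,I)$ if $S(x,\rho,G,I)\ne\emptyset$. Suppose that it contains $P$. Then there are paths $(x,a,y,\rho)$ and $(x,a',y',\rho)$ such that the entries $(a,y)$ and $(a',y')$ form a copy of $P$ in $M$. The row $\rho$ precedes $a$ and $a'$ and has ones in columns $y$ and $y'$. The column $x$ precedes $y$ and $y'$ and has ones in rows $a$ and $a'$. So $M$ contains $A$, a contradiction.

A $P$-free matrix has at most one $1$ on each diagonal, or at most one on each antidiagonal, depending on $P$. Its weight is therefore less than its total number of rows and columns. After deleting zero columns, our matrix has $O(d/\lambda)$ rows and $O(d/\lambda)$ columns, by Claim \ref{cl:intervals} applied to the row $\rho$.
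\end{proof}

Let $\Sigma$ be the sum of the sizes of all the sets $S(x,\rho,G,I)$. At most $T$ paths share the same $x$, $y$ and $\rho$, so Claim \ref{cl:paths} gives $\Sigma\ge n^{1-o(1)}d^3$. By Claim \ref{cl:cells}, the sets of size less than $2T$ contribute
\[O(Tn^2d/\lambda)=O(Tn^{1-\epsilon}d^3)\]
to $\Sigma$, which is at most $\Sigma/2$ for large $n$. By Lemma \ref{lem:exceptional}(b), each remaining set $S=S(x,\rho,G,I)$ contains at least $|S|^2/(4T)\ge|S|/2$ pairs $\{y,y'\}$ with $\rho\in E(\{y,y'\})$. This gives at least $\Sigma/4$ tuples $(x,\rho,G,I,\{y,y'\})$.

On the other hand, each such tuple can be specified as follows. First choose $x$, then $a\in N(x)$, then $y\in N(a)$. There are at most $n(Cd)^2$ choices, and they determine $G$ and $I$. Next choose $a'\in G$ and $y'\in N(a')\cap I$, in at most $\lambda^2$ ways. Finally choose $\rho\in E(\{y,y'\})$, in at most $T$ ways. Hence
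\[n^{1-o(1)}d^3\le\Sigma/4\le n(Cd)^2\lambda^2T,\]
so $d\le n^{o(1)}\lambda^2$. By \eqref{eq:lambda}, this yields $d^5\le n^{2+2\epsilon+o(1)}$, contradicting \eqref{eq:d}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results fall short of the exact ordered analogue of the theorem of F\"uredi and of Alon, Krivelevich and Sudakov. The following question, left open in \cite{JJMM}, is still unresolved.

\begin{question}
Let $t\ge2$, and let $A$ have at most $t$ ones in each row. Is $\ex(n,A)=O(n^{2-1/t})$?
\end{question}

For $t=1$ the answer is negative \cite{FH}. For $t\ge2$, Theorem \ref{thm:lower} shows that a positive answer cannot come from an argument that works for matrices of every shape, as the proof of Theorem \ref{thm:two} does. The proof of Theorem \ref{thm:main} does use the shape: it needs the $t$ rows of a typical copy to have many common columns.

For hexagons, the gap between the exponents $4/3$ and $7/5$ remains. It would also be interesting to know whether an exponent below $3/2$ holds for every pattern that has at most two ones in each row and no $2\times2$ all-one submatrix.

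\begin{thebibliography}{99}

\bibitem{AKNSS} N. Alon, H. Kaplan, G. Nivasch, M. Sharir, S. Smorodinsky, Weak $\epsilon$-nets and interval chains, \emph{J. ACM} 55 (2008).

\bibitem{AKS} N. Alon, M. Krivelevich, B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{ARS} N. Alon, L. R\'onyai, T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.

\bibitem{B} C. T. Benson, Minimal regular graphs of girths eight and twelve, \emph{Canad. J. Math.} 18 (1966), 1091--1094.

\bibitem{ES} P. Erd\H os, M. Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

\bibitem{F} Z. F\"uredi, On a Tur\'an type problem of Erd\H os, \emph{Combinatorica} 11 (1991), 75--79.

\bibitem{FH} Z. F\"uredi, P. Hajnal, Davenport--Schinzel theory of matrices, \emph{Discrete Math.} 103 (1992), 233--251.

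\bibitem{GL} L. Gishboliner, X. Li, Extremal numbers of acyclic matrices, arXiv:2609.20726.

\bibitem{Gy} E. Gy\H ori, D. Kor\'andi, A. Methuku, I. Tomon, C. Tompkins, M. Vizer, On the Tur\'an number of some ordered even cycles, \emph{European J. Combin.} 73 (2018), 81--88.

\bibitem{JJMM} B. Janzer, O. Janzer, V. Magnan, A. Methuku, Tight general bounds for the extremal numbers of 0--1 matrices, \emph{Int. Math. Res. Not.} (2024), arXiv:2403.04728.

\bibitem{KTTW} D. Kor\'andi, G. Tardos, I. Tomon, C. Weidert, On the Tur\'an number of ordered forests, \emph{J. Combin. Theory Ser. A} 165 (2019), 32--43.

\bibitem{MaT} A. Marcus, G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{MT} A. Methuku, I. Tomon, Bipartite Tur\'an problems for ordered graphs, arXiv:1908.03189.

\bibitem{PT} J. Pach, G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, \emph{Israel J. Math.} 155 (2006), 359--380.

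\bibitem{PeT} S. Pettie, G. Tardos, A refutation of the Pach--Tardos conjecture for 0--1 matrices, \emph{Combinatorica} 45 (2025), article 59.

\end{thebibliography}

\end{document}
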